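\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\hel}{\operatorname{hel}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sD}{\mathsf{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{oseledets}{Oseledets' theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Memory needed to predict a hidden Markov model\\ and Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

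\begin{document}
\maketitle

\begin{abstract}
We determine how much memory is needed to predict a finite state hidden Markov model with excess logarithmic loss $\eps$. Up to a power of $\log(1/\eps)$, the least number of states of a predicting automaton equals the number of points needed to quantize the Blackwell measure with mean square Hellinger error $\eps$. The answer is the same for deterministic automata, for randomized automata and for arbitrary features of the infinite past. No positivity or mixing condition is required. For an irreducible hidden chain we also prove that the information dimension $d$ of the predictive states exists, we express it through Lyapunov exponents and conditional entropies, and we show that the least entropy of the memory is $(d/2+o(1))\log(1/\eps)$.
\end{abstract}

\section{Introduction}

Let $(Z_t)_{t\in\Z}$ be the output of a stationary hidden Markov model with finitely many hidden states and symbols. Its best predictor keeps track of the conditional distribution of the hidden state given the past output. The law of this random vector was introduced by Blackwell (1957). It typically has uncountable support, and then no device with finitely many states predicts optimally.

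We study the memory needed to come within $\eps$ of the optimal loss. Memory can be measured by the number of its possible values or by its entropy. It can be an arbitrary function of the past, or it can be the state of an automaton, updated from the previous state and the new symbol alone. The second requirement looks much stronger. An automaton has to round its estimate at every step, and it cannot consult the past again to correct the accumulated errors.

The problem of finding the least number and the least entropy of nearly optimal features of the past was formulated by Marzen and Crutchfield (2017). By cutting the simplex into equal cubes they obtained the upper bounds $\eps^{-d_0}$ and $d\log(1/\eps)$, where $d_0$ is the box dimension of the support of the Blackwell measure and $d$ is its information dimension. They gave no lower bounds. Jurgens and Crutchfield (2021a) called $d$ the statistical complexity dimension and proposed it as the rate at which the minimal memory of a predictor diverges.

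Predictors which remember a fixed number of symbols have been studied by Travers (2014) and by Sharan, Kakade, Liang and Valiant (2018), among others. Error bounds for recursively approximated filters under mixing assumptions can be found in Boyen and Koller (1998) and Le Gland and Oudjane (2004). Recently, Feng and Meng (2026) studied recursive memory for several prediction and generation tasks in strictly positive models with two hidden states.

In this paper we prove matching upper and lower bounds for every finite model. For both measures of memory, the optimal cost agrees within $O(\log\log(1/\eps))$ bits with the cost of quantizing the Blackwell measure. Thus recursive updating is almost free, and randomization is of almost no help. The matrices of the model may be singular and may have zero entries, and the filter need not forget its initial condition.

For an irreducible hidden chain we then show that the least entropy of the memory is $(d/2+o(1))\log(1/\eps)$. This proves the interpretation of $d$ proposed by Jurgens and Crutchfield. The existence of $d$ is part of the result, and we obtain it from a formula of the type found by Ledrappier and Young (1985). Such formulas are known for conformal contractions [Feng and Hu (2009)], for affine maps [Feng (2023)] and for products of independent invertible matrices [Rapaport (2021)]. General hidden Markov models belong to none of these classes, and we give a direct proof.

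As an example we treat a two-state chain observed with a small probability of error. The optimal number of states then grows with an explicit exponent, which lies strictly between $d/2$ and $d_0/2$. So neither of the two dimensions governs the number of states.

The paper is organized as follows. Section~\ref{main} contains the definitions and the statements, Section~\ref{proofs} contains the proofs, and Section~\ref{binary} is devoted to the example.

\section{Definitions and main results}\label{main}

Let $\A=\{1,\ldots,k\}$ and let $\B$ be a finite alphabet. A model is a family $(M_z)_{z\in\B}$ of nonnegative $k\times k$ matrices whose sum is stochastic, together with a probability vector $\pi$ invariant under this sum. It defines a stationary process $(X_t,Z_t)_{t\in\Z}$ in which $X_t$ has law $\pi$ and
\[
\P\bigl(Z_t=z,\ X_{t+1}=j \bigm| X_t=i,\ (X_u,Z_u)_{u<t}\bigr)=(M_z)_{ij}.
\]
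A Markov chain with transitions $p(j|i)$ observed through a channel $q(z|i)$ corresponds to $(M_z)_{ij}=q(z|i)p(j|i)$. After discarding null states we may assume that $\pi_*=\min_i\pi_i>0$. We write $Z_a^b=(Z_a,\ldots,Z_b)$, $Z^-=(Z_t)_{t<0}$ and $Z^+=(Z_t)_{t\ge0}$. The entropy rate of $(Z_t)$ is denoted by $h$.

Let $\Delta$ be the simplex of probability row vectors on $\A$. For $x\in\Delta$ let $P_x$ be the law of $Z^+$ when $X_0$ has law $x$. We abbreviate $P=P_\pi$, and we write $P_i$ when $x$ is the $i$th vertex. For a word $w=w_1\cdots w_n$ put $M_w=M_{w_1}\cdots M_{w_n}$. Then $P_x(w)$ is the sum of the entries of $xM_w$, and we define
\[
f_wx=\frac{xM_w}{P_x(w)},
\]
with $f_wx=\pi$ if $P_x(w)=0$. Let $Y_t\in\Delta$ be the conditional law of $X_t$ given $(Z_u)_{u<t}$, so that $Y_{t+1}=f_{Z_t}Y_t$ almost surely. The law of $Y_0$ is the \emph{Blackwell measure}. The random measure $\mu_t=P_{Y_t}$ is the conditional law of the future output given the past. It is called the \emph{predictive state}.

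Let $\hel(P',P'')^2=\int(\sqrt{dP'}-\sqrt{dP''})^2$. We equip $\Delta$ with the pseudometric
\[
\rho(x,y)=\hel(P_x,P_y).
\]
For a random variable $S$ with finitely many values, let $H_0(S)$ be the logarithm of the number of its values and let $H_1(S)=H(S)$ be its entropy. For $i\in\{0,1\}$ we consider the following optimization problems.

\medskip\noindent\emph{Quantizers.} An $\eps$-quantizer is a random element $\Gamma$ of $\Delta$ with finitely many values, defined jointly with $Y_0$, such that $\E\rho(Y_0,\Gamma)^2\le\eps$. Let $\sQ_i(\eps)$ be the infimum of $H_i(\Gamma)$ over all $\eps$-quantizers.

\medskip\noindent\emph{Features.} A feature is a function $S$ of $Z^-$ and of independent randomness, with finitely many values. As in Marzen and Crutchfield (2017), its distortion is the conditional mutual information $I(Z^-;Z^+\mid S)$. Let $\sF_i(\eps)$ be the infimum of $H_i(S)$ over features with distortion at most $\eps$.

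\medskip\noindent\emph{Automata.} An automaton consists of a finite set of states, an initial state $S_0$, a probability $q_a$ on $\B$ for each state $a$, and a time-independent rule which draws $S_{t+1}$ from $(S_t,Z_t)$ using fresh randomness. It is deterministic if $S_{t+1}$ is a function of $(S_t,Z_t)$. Its excess loss is
\[
\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\E\bigl[-\log q_{S_t}(Z_t)\bigr]-h.
\]
Its cost is the logarithm of the number of states if $i=0$, and $\limsup_t H(S_t)$ if $i=1$. Let $\sR_i(\eps)$ be the infimum of the cost over automata with excess loss at most $\eps$. Let $\sD_i(\eps)$ be the same infimum over deterministic automata.

\medskip
Our first result says that these problems have the same answer.

\begin{theorem}\label{equiv}
There is a constant $c$, depending only on $k$, with the following property. For every model, for $i\in\{0,1\}$ and for all sufficiently small $\eps$, any two of the numbers
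\[
\sQ_i(\eps),\qquad \sF_i(\eps),\qquad \sR_i(\eps),\qquad \sD_i(\eps)
\]
differ by at most $c\log\log(1/\eps)$.
\end{theorem}

To evaluate these numbers for $i=1$ we introduce a linear cocycle. Let $V$ be the space of signed measures spanned by $P_1,\ldots,P_k$, with some fixed Euclidean coordinates. For a word $w$ and $\nu\in V$, define $(A_w\nu)(E)=\nu(wE)$, where $wE$ is the set of sequences in $E$ prefixed by $w$. Then
\begin{equation}\label{cocycle}
A_wP_x=P_x(w)P_{f_wx},\qquad A_{uv}=A_vA_u.
\end{equation}
In particular $A_w$ maps $V$ into itself. We use the multiplicative ergodic theorem in the following form, which does not require invertibility; see Ruelle (1979).

\begin{oseledets}
Suppose that $(Z_t)$ is ergodic. There are constants $\lambda_1>\cdots>\lambda_s\ge-\infty$ and subspaces
\[
V=V^{(1)}\supsetneq V^{(2)}\supsetneq\cdots\supsetneq V^{(s+1)}=\{0\},
\]
depending measurably on $Z^+$, such that almost surely, for $1\le j\le s$,
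\begin{gather*}
\lim_{n\to\infty}\frac1n\log\bigl\|A_{Z_0^{n-1}}\nu\bigr\|=\lambda_j\qquad\text{for all }\nu\in V^{(j)}\setminus V^{(j+1)},\\
\lim_{n\to\infty}\frac1n\log\min\bigl\{\|A_{Z_0^{n-1}}\nu\|:\ \nu\perp V^{(j+1)},\ \|\nu\|=1\bigr\}=\lambda_j.
\end{gather*}
\end{oseledets}

Ergodicity holds when the hidden chain is irreducible. In that case define
\[
L_j=\R\mu_0+V^{(j+1)},\qquad h_j=H(Z_{-1}\mid Z^+,L_j),\qquad 1\le j\le s.
\]
We will see that $\lambda_1=-h$ and $h_1=h$. Since $Z^-$ and $Z^+$ are independent given $\mu_0$, we also have $h_s=H(Z_{-1}\mid\mu_0)$. Below, $\lfloor\cdot\rfloor$ is applied to each coordinate, and $1/\infty=0$.

\begin{theorem}\label{dimension}
Assume that the hidden chain is irreducible. Then the information dimension
\[
d=\lim_{\delta\to0}\frac{H(\lfloor\mu_0/\delta\rfloor)}{\log(1/\delta)}
\]
exists and is given by
\begin{equation}\label{LY}
d=\sum_{j=2}^{s}\frac{h_{j-1}-h_j}{\lambda_1-\lambda_j}.
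\end{equation}
Each of $\sQ_1(\eps)$, $\sF_1(\eps)$, $\sR_1(\eps)$ and $\sD_1(\eps)$ equals $(d/2+o(1))\log(1/\eps)$ as $\eps\to0$.
\end{theorem}

\begin{remark}
When $\dim V=2$, formula (\ref{LY}) becomes $d=(h-H(Z_{-1}\mid\mu_0))/(\lambda_1-\lambda_2)$. The term subtracted from $h$ is the ambiguity rate of Jurgens and Crutchfield (2021b).
\end{remark}

For the number of states we obtain in particular a bound whose exponent depends only on $k$.

\begin{corollary}\label{universal}
For every model and all sufficiently small $\eps$ there is a deterministic automaton with excess loss at most $\eps$ and with at most $\eps^{-(k-1)/2}(\log(1/\eps))^{c}$ states, where $c$ depends only on $k$. If the hidden chain is irreducible, every automaton with excess loss at most $\eps$, randomized or not, has at least $\eps^{-d/2+o(1)}$ states.
\end{corollary}

\begin{remark}
How small $\eps$ must be depends on the model. For $i=0$, Theorem~\ref{equiv} compares the four costs at each $\eps$. We do not prove that $\sQ_0(\eps)/\log(1/\eps)$ converges for every model. Section~\ref{binary} gives a family for which the limit exists and can be computed.
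\end{remark}

\section{Proofs}\label{proofs}

Throughout this section $\ell=\log(1/\eps)$ and $\eps$ is sufficiently small. The letter $c$ denotes constants depending only on $k$, while constants in $O(\cdot)$ may depend on the model. Inequalities between vectors are coordinatewise. The norm of a signed measure is its total variation, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

We use the standard inequalities
\begin{equation}\label{hel}
\hel(P',P'')^2\le\|P'-P''\|\le2\hel(P',P''),\qquad \hel(P',P'')^2\le\KL(P'\|P''),
\end{equation}
and the following converse [Birg\'e and Massart (1998), Lemma 5]:
\begin{equation}\label{BM}
\KL(P'\|P'')\le(2+\log B)\hel(P',P'')^2\qquad\text{if }P'\le BP''.
\end{equation}
The Hellinger distance does not increase under Markov kernels. Hence $\rho(x,y)^2\le\sum_i(\sqrt{x_i}-\sqrt{y_i})^2$, and
\begin{equation}\label{net}
\Delta\text{ can be partitioned into }O(\delta^{-(k-1)})\text{ sets of $\rho$-diameter at most }\delta.
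\end{equation}

We start with two lemmas on the propagation of errors. The second part of the first lemma controls a small relative perturbation of $y$ when the data are generated from another point $x$.

\begin{lemma}\label{propagate}
Let $x,y\in\Delta$ and $n\ge0$. Then
\begin{equation}\label{average}
\sum_{w\in\B^n}P_x(w)\rho(f_wx,f_wy)^2\le4\rho(x,y)^2.
\end{equation}
If $y'\in\Delta$ satisfies $(1-\theta)y\le y'\le(1+\theta)y$ with $\theta\le1/2$, then
\begin{equation}\label{third}
\Bigl(\sum_{w\in\B^n}P_x(w)\rho(f_wy,f_wy')^2\Bigr)^{1/2}\le2\rho(y,y')+2\theta\rho(x,y).
\end{equation}
\end{lemma}

\begin{proof}
For unit vectors $u,v$ of a Hilbert space and $a,b\ge0$ we have
\[
a\|u-v\|\le\|au-bv\|+|a-b|\le2\|au-bv\|.
\]
Apply this with $a=\sqrt{P_x(w)}$ and $b=\sqrt{P_y(w)}$, taking for $u,v$ the square roots of the densities of $P_{f_wx}$ and $P_{f_wy}$. Squaring and summing over $w$ gives (\ref{average}).

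Under the second hypothesis, the density of $P_{f_wy'}$ with respect to $P_{f_wy}$ lies between $(1-\theta)/(1+\theta)$ and $(1+\theta)/(1-\theta)$. So $g(w)=\rho(f_wy,f_wy')$ is at most $2\theta$. By Minkowski's inequality, the left-hand side of (\ref{third}) is at most
\[
\Bigl(\sum_wP_y(w)g(w)^2\Bigr)^{1/2}+2\theta\Bigl(\sum_w\bigl(\sqrt{P_x(w)}-\sqrt{P_y(w)}\bigr)^2\Bigr)^{1/2}.
\]
The first term is at most $2\rho(y,y')$ by (\ref{average}), and the second is at most $2\theta\rho(x,y)$.
\end{proof}

For positive models the loss of memory is governed by the gap between the first two Lyapunov exponents; see Atar and Zeitouni (1997) and Collet and Leonardi (2014). We need an estimate in the mean which holds without positivity. We obtain it on $V$ by the submultiplicativity argument for exterior squares that Benoist, Fraas, Pautrat and Pellegrini (2019) used for quantum trajectories.

Put $\nu\wedge\nu'=\nu\otimes\nu'-\nu'\otimes\nu$. Let $A_w^\wedge$ be the restriction of $A_w\otimes A_w$ to the span of the measures $P_i\wedge P_j$.

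\begin{lemma}\label{forget}
There is $\kappa<1$ such that $a_n=\sum_{w\in\B^n}\|A_w^\wedge\|^{1/2}=O(\kappa^n)$. Moreover, for all $x,y\in\Delta$,
\begin{equation}\label{forgetting}
\sum_{w\in\B^n}\sqrt{P_x(w)P_y(w)}\,\rho(f_wx,f_wy)^2\le2a_n.
\end{equation}
\end{lemma}

\begin{proof}
For probabilities $\nu,\nu'$ we have
\begin{equation}\label{wedge}
\|\nu-\nu'\|\le\|\nu\wedge\nu'\|\le2\|\nu-\nu'\|.
\end{equation}
Indeed $\nu-\nu'$ is a marginal of $\nu\wedge\nu'$, and $\nu\wedge\nu'=(\nu-\nu')\wedge\nu'$. Let
\[
b(w)=\sum_{i}\bigl\|A_wP_i-P_i(w)P_{f_w\pi}\bigr\|.
\]
By (\ref{cocycle}), (\ref{wedge}), the triangle inequality and the bound $P_i(w)\le P(w)/\pi_*$, we get $\|A_wP_i\wedge A_wP_j\|\le2P(w)b(w)/\pi_*$. Hence $\|A_w^\wedge\|=O(P(w)b(w))$, and the Cauchy--Schwarz inequality gives $a_n^2=O(\sum_{w\in\B^n}b(w))$. With $g_i=dP_i/dP$ we have
\[
\sum_{w\in\B^n}b(w)=\sum_i\E\bigl|g_i(Z^+)-\E[g_i(Z^+)\mid Z_0^{n-1}]\bigr|,
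\]
which tends to zero by martingale convergence. Thus $a_n\to0$. By (\ref{cocycle}) we also have $a_{m+n}\le a_ma_n$, so the decay is exponential.

Finally, (\ref{hel}) and (\ref{wedge}) give $\rho(x',y')^2\le(2\|P_{x'}\wedge P_{y'}\|)^{1/2}$ for all $x',y'$. So the term of index $w$ in (\ref{forgetting}) is at most $(2\|A_w^\wedge(P_x\wedge P_y)\|)^{1/2}\le2\|A_w^\wedge\|^{1/2}$.
\end{proof}

Next we refine a given quantizer into a rounding map. Its error is small in two senses: relative to each coordinate, and relative to the distance from the values of the quantizer. Put
\[
\eta=\eps^3,\qquad \Delta_\eta=\{y\in\Delta:\ y\ge\eta\pi\}.
\]

\begin{lemma}\label{rounding}
Let $\Gamma$ be an $\eps$-quantizer with set of values $\mathscr C$. Let $i\in\{0,1\}$ and $\ell^{-2}\le\theta\le1/2$. There is a Borel map $r:\Delta_\eta\to\Delta_\eta$ with finite range such that:
\begin{enumerate}
\item[\textup{(a)}] $(1-\theta)y\le r(y)\le(1+\theta)y$;
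\item[\textup{(b)}] $\rho(y,r(y))\le\theta\,(\rho(y,\mathscr C)+\sqrt\eps)$;
\item[\textup{(c)}] if $i=0$, the range of $r$ has at most $\ell^c|\mathscr C|$ elements;
\item[\textup{(d)}] if $i=1$, then $H(r(U))\le H(\Gamma)+c\log\ell$ for every random element $U$ of $\Delta_\eta$, defined jointly with $\Gamma$, such that $\E\rho(U,\Gamma)^2\le\ell\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $\Delta_\eta$ into cells according to the integers $\lfloor\log y_j/\log(1+\theta)\rfloor$, $j\in\A$. Each of these takes $O(\ell^3)$ values, so there are at most $\ell^c$ cells. We will choose $r(y)$ in the cell of $y$, which gives (a).

Fix a cell and a point $y^0$ in it. For $y$ in the cell, the density $dP_y/dP_{y^0}$ lies in $[1/2,2]$. Therefore the $L^2(P_{y^0})$ distance between the densities associated with $y$ and $y'$ lies between $\rho(y,y')$ and $3\rho(y,y')$. These densities span a Euclidean space of dimension at most $k$. Comparing volumes, we find that within one cell
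\begin{equation}\label{packing}
\text{a $\delta$-separated set of $\rho$-diameter at most $R$ has at most $(1+6R/\delta)^k$ points.}
\end{equation}

Let $i=0$. Subdivide each cell according to a nearest point of $\mathscr C$ and to the integer $m\ge0$ such that
\[
2^m\sqrt\eps\le\rho(y,\mathscr C)+\sqrt\eps<2^{m+1}\sqrt\eps.
\]
There are $O(\ell)$ values of $m$, and a piece with index $m$ has diameter at most $2^{m+2}\sqrt\eps$. Choose a maximal $\theta2^m\sqrt\eps$-separated subset of each piece, and let $r(y)$ be a nearest chosen point in the piece of $y$. Then (b) holds. By (\ref{packing}) each piece contributes at most $(25/\theta)^k$ points, which proves (c).

Let $i=1$. Choose a maximal $\theta\sqrt\eps$-separated subset of each cell, and let $r(y)$ be a nearest chosen point in the cell of $y$. Again (b) holds. Let $J$ be the least integer $m\ge0$ such that $\rho(r(U),\Gamma)\le2^m\sqrt\eps$. It takes $O(\ell)$ values, and $\E2^J\le3+2\sqrt\ell$. Given $\Gamma$ and $J$, the variable $r(U)$ has at most $\ell^c(13\cdot2^J/\theta)^k$ possible values, by (\ref{packing}). Hence
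\[
H(r(U))\le H(\Gamma)+H(J)+c\log\ell+k\,\E\log(13\cdot2^J/\theta),
\]
and (d) follows from Jensen's inequality.
\end{proof}

Theorem~\ref{equiv} will be deduced from the next two propositions. The first one turns a quantizer into an automaton. As is usual for approximate filters [see Le Gland and Oudjane (2004)], we write the total error as a sum of propagated one-step errors. Here each rounding error is at most a small multiple of the total error plus $\sqrt\eps$, and this closes the estimate.

\begin{proposition}\label{construction}
There is a constant $C$, depending on the model, such that for $i\in\{0,1\}$,
\[
\sD_i(C\ell\eps)\le\sQ_i(\eps)+c\log\ell.
\]
\end{proposition}

\begin{proof}
Take an $\eps$-quantizer $\Gamma$ with $H_i(\Gamma)\le\sQ_i(\eps)+1$. By Lemma~\ref{forget} we can choose an integer $1\le n=O(\ell)$ with $a_n\le\eps^2$. Let $\theta=1/(40n)$ and let $r$ be given by Lemma~\ref{rounding}. Define $U_0=\pi$ and, for $t\ge0$,
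\[
\hat Y_t=r(U_t),\qquad G_{t+1}=f_{Z_t}\hat Y_t,\qquad U_{t+1}=(1-\eta_{t+1})G_{t+1}+\eta_{t+1}\pi,
\]
where $\eta_t=\eps$ if $n$ divides $t$ and $\eta_t=\eta$ otherwise. The pair $S_t=(t\bmod n,\hat Y_t)$ is the state of a deterministic automaton. It predicts the symbol $z$ with probability $P_{\hat Y_t}(z)$.

Let $e_t=\|\rho(Y_t,U_t)\|_2$. We claim that
\begin{equation}\label{claim}
\limsup_{t\to\infty}e_t\le17\sqrt\eps.
\end{equation}
Fix a multiple $m$ of $n$ and a time $t$ with $m<t\le m+n$. For $m\le u\le t$ let $\phi_u=f_{Z_u^{t-1}}$, where $\phi_t$ is the identity. Almost surely $Y_t=\phi_mY_m$ and $\phi_u\hat Y_u=\phi_{u+1}G_{u+1}$. Therefore
\begin{equation}\label{telescope}
\rho(Y_t,U_t)\le\rho(\phi_mY_m,\phi_mU_m)+\sum_{u=m}^{t-1}\rho(\phi_uU_u,\phi_u\hat Y_u)+\sum_{u=m+1}^{t}\rho(\phi_uG_u,\phi_uU_u).
\end{equation}
Given the symbols before time $u$, the points $Y_u,G_u,U_u,\hat Y_u$ are fixed and the word $Z_u^{t-1}$ has law $P_{Y_u}$. We use this to bound the $L^2$ norms of the three kinds of terms.

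\smallskip
\emph{The initial term.} By (\ref{average}) its norm is at most $2e_m$. For $t=m+n$ there is a better bound. Since $U_m\ge\eps\pi$, we have $Y_m\le U_m/(\pi_*\eps)$, and so
\[
P_{Y_m}(w)\le(\pi_*\eps)^{-1/2}\sqrt{P_{Y_m}(w)P_{U_m}(w)}.
\]
By (\ref{forgetting}), the squared norm is then at most $2a_n(\pi_*\eps)^{-1/2}\le\eps$.

\smallskip
\emph{The rounding terms.} We have $\|\rho(U_u,\mathscr C)\|_2\le e_u+\sqrt\eps$. By (\ref{third}) and parts (a) and (b) of Lemma~\ref{rounding},
\[
\|\rho(\phi_uU_u,\phi_u\hat Y_u)\|_2\le2\theta(e_u+2\sqrt\eps)+2\theta e_u=4\theta(e_u+\sqrt\eps).
\]
Put $e^*=\max_{m\le u<m+n}e_u$. The first sum in (\ref{telescope}) then has norm at most $(e^*+\sqrt\eps)/10$.

\smallskip
\emph{The mixing terms.} Define $B_m=1/(\pi_*\eps)$ and
\[
B_{u+1}=\frac{B_u}{(1-\theta)(1-\eta)}\,\frac{P_{\hat Y_u}(Z_u)}{P_{Y_u}(Z_u)}.
\]
Then $Y_u\le B_uU_u$ for $m\le u<m+n$. This follows by induction: use $U_u\le\hat Y_u/(1-\theta)$, multiply by the nonnegative matrix $M_{Z_u}$, normalize, and use $G_{u+1}\le U_{u+1}/(1-\eta)$. The last ratio in the definition of $B_{u+1}$ has conditional expectation at most $1$ given the symbols before time $u$. Hence $\E B_u\le2/(\pi_*\eps)$ throughout the block.

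For $m<u<m+n$ we have $\rho(U_u,G_u)^2\le2\eta$ by (\ref{hel}). Using $P_{Y_u}\le B_uP_{U_u}$ and (\ref{average}), we obtain
\[
\E\rho(\phi_uG_u,\phi_uU_u)^2\le4\,\E\bigl[B_u\,\rho(U_u,G_u)^2\bigr]\le16\eps^2/\pi_*.
\]
These terms contribute $O(n\eps)\le\sqrt\eps$ in total. The remaining term, with $u=t=m+n$, is at most $\sqrt{2\eps}$.

\smallskip
Inserting these bounds in (\ref{telescope}), first for $t<m+n$ and then for $t=m+n$, we get
\[
e^*\le2e_m+\frac{e^*+\sqrt\eps}{10}+\sqrt\eps,\qquad e_{m+n}\le\frac{e^*}{10}+4\sqrt\eps.
\]
Thus $e^*\le(20e_m+11\sqrt\eps)/9$ and $e_{m+n}\le\frac29e_m+5\sqrt\eps$. The second inequality gives $e_m\le7\sqrt\eps$ for all large multiples $m$ of $n$, and the first then gives (\ref{claim}).

By (\ref{claim}) and Lemma~\ref{rounding}(b), $\E\rho(Y_t,\hat Y_t)^2=O(\eps)$ for large $t$. Since $Y_t\le\hat Y_t/(\pi_*\eta)$, inequality (\ref{BM}) yields
\[
\E\bigl[-\log P_{\hat Y_t}(Z_t)\bigr]-h\le\E\KL(P_{Y_t}\|P_{\hat Y_t})=O(\ell\eps).
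\]
It remains to bound the cost. For $i=0$ the automaton has at most $n\ell^c|\mathscr C|$ states. For $i=1$, draw $\Gamma_t$ given $Y_t$ so that $(Y_t,\Gamma_t)$ has the law of $(Y_0,\Gamma)$. By (\ref{claim}), $\E\rho(U_t,\Gamma_t)^2\le\ell\eps$ for large $t$. Lemma~\ref{rounding}(d) then gives $H(S_t)\le H(\Gamma)+c\log\ell$.
\end{proof}

An automaton is only asked to predict the next symbol. The second proposition shows that its state nevertheless has to approximate the law of the whole future.

\begin{proposition}\label{converse}
There is a constant $C$, depending on the model, such that $\sQ_i(C\ell\eps)\le\sR_i(\eps)$ for $i\in\{0,1\}$.
\end{proposition}

\begin{proof}
Consider an automaton with excess loss at most $\eps$, and choose $1\le n=O(\ell)$ with $a_n\le\eps$. The numbers $\E[-\log q_{S_t}(Z_t)]-h$ are nonnegative. So there are arbitrarily large $t$ such that
\[
\sum_{u=t}^{t+n-1}\E\bigl[-\log q_{S_u}(Z_u)\bigr]\le nh+2n\eps.
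\]
For a state $a$ and a word $w\in\B^n$, start the automaton at $a$ and feed it $w$. Let $Q_a(w)$ be the expected product of the $n$ probabilities which it assigns to the successive letters. Then $Q_a$ is a probability on $\B^n$, namely the law of the word obtained when each letter is drawn from the current prediction. By Jensen's inequality,
\[
\E\bigl[-\log Q_{S_t}(Z_t^{t+n-1})\bigr]\le nh+2n\eps.
\]
Let $P_x^n$ be the marginal of $P_x$ on $\B^n$. Given $S_t$ and the symbols before time $t$, the word $Z_t^{t+n-1}$ has law $P_{Y_t}^n$, and the mean entropy of this law is $nh$. Hence
\[
\E\hel(P^n_{Y_t},Q_{S_t})^2\le\E\KL(P^n_{Y_t}\|Q_{S_t})\le2n\eps.
\]
Let $\gamma(a)$ be a point $x\in\Delta$ minimizing $\hel(P_x^n,Q_a)$. The triangle inequality gives $\E\hel(P^n_{Y_t},P^n_{\gamma(S_t)})^2\le8n\eps$. For all $x,y\in\Delta$ we have the identity
\[
\rho(x,y)^2=\hel(P_x^n,P_y^n)^2+\sum_{w\in\B^n}\sqrt{P_x(w)P_y(w)}\,\rho(f_wx,f_wy)^2.
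\]
By (\ref{forgetting}), it follows that $\E\rho(Y_t,\gamma(S_t))^2\le(8n+2)\eps$. Since $Y_t$ has the law of $Y_0$, the variable $\gamma(S_t)$ defines a quantizer, and its cost is at most $H_i(S_t)$. We conclude by letting $t\to\infty$ along the chosen times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
We first check that $\sQ_i$ is insensitive to logarithmic changes of $\eps$. Apply Lemma~\ref{rounding} to an $\eps$-quantizer with $\theta=1/(4\ell)$, and put $U=(1-\eta)Y_0+\eta\pi$. Then
\[
\|\rho(Y_0,r(U))\|_2\le\sqrt{2\eta}+\theta\bigl(\sqrt{2\eta}+2\sqrt\eps\bigr)\le\sqrt\eps/\ell.
\]
Parts (c) and (d) of the lemma therefore give
\begin{equation}\label{doubling}
\sQ_i(\eps/\ell^2)\le\sQ_i(\eps)+c\log\ell.
\end{equation}
Proposition~\ref{construction}, applied with $\eps/\ell^2$ in place of $\eps$, now shows that $\sD_i(\eps)\le\sQ_i(\eps)+c\log\ell$. Proposition~\ref{converse}, combined with (\ref{doubling}) at $C\ell\eps$, shows that $\sQ_i(\eps)\le\sR_i(\eps)+c\log\ell$. Since $\sR_i\le\sD_i$, this settles the case of automata.

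The distortion of a feature $S$ equals $\E\KL(P_{Y_0}\|P_{\E[Y_0|S]})$. If it is at most $\eps$, then $\E[Y_0|S]$ is an $\eps$-quantizer by (\ref{hel}). So $\sQ_i(\eps)\le\sF_i(\eps)$.

Conversely, an $\eps$-quantizer $\Gamma$ can be realized as a feature by sampling it from its conditional law given $Y_0$. Put $\Gamma'=(1-\eps)\Gamma+\eps\pi$. The conditional mean minimizes the expected divergence, so the distortion of $\Gamma$ is at most $\E\KL(P_{Y_0}\|P_{\Gamma'})$. This is $O(\ell\eps)$ by (\ref{BM}). Replacing $\eps$ by $\eps/\ell^2$ and using (\ref{doubling}), we obtain $\sF_i(\eps)\le\sQ_i(\eps)+c\log\ell$.
\end{proof}

We turn to Theorem~\ref{dimension}, and we assume until the end of its proof that the hidden chain is irreducible.

\begin{lemma}\label{top}
We have $\lambda_1=-h$. Almost surely $V^{(2)}$ has codimension one and $\mu_0\notin V^{(2)}$. Consequently $L_1=V$ and $h_1=h$.
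\end{lemma}

\begin{proof}
Let $w=Z_0^{n-1}$. Since $\|A_wP\|=P(w)$ and $\|A_wP_i\|\le P(w)/\pi_*$, the norm of $A_w$ is comparable to $P(w)$. The Shannon--McMillan--Breiman theorem gives $\lambda_1=-h$.

By Lemma~\ref{forget}, $\E[\|A_w^\wedge\|^{1/2}/P(w)]=O(\kappa^n)$. By the Borel--Cantelli lemma, the exponential growth rate of $\|A_w^\wedge\|$ is at most $2\lambda_1+2\log\kappa<2\lambda_1$. So $\lambda_1$ has multiplicity one.

Given $Z^-$, the sequence $Z^+$ has law $\mu_0$, and $\mu_0\ll P$. Hence $\|A_w\mu_0\|/P(w)=\mu_0(w)/P(w)$ converges almost surely to $(d\mu_0/dP)(Z^+)>0$. Thus $\mu_0\notin V^{(2)}$. Finally, $h_1=H(Z_{-1}\mid Z^+)=h$.
\end{proof}

Let $\Xi$ be uniformly distributed on the unit cube of $V$ and independent of everything else, and put $[\nu]_\delta=\lfloor\nu/\delta+\Xi\rfloor$. Define
\[
I_n(\delta)=I\bigl([\mu_n]_\delta;Z_{-1}\bigm|\Xi,Z^+\bigr)=h-H\bigl(Z_{-1}\bigm|\Xi,Z^+,[\mu_n]_\delta\bigr).
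\]
Write $\chi_j=\lambda_1-\lambda_j$, with the conventions $1/\chi_1=\infty$ and $1/\chi_{s+1}=0$. The next proposition identifies what a measurement of $\mu_n$ at precision $\delta$ reveals about $\mu_0$.

\begin{proposition}\label{information}
Let $1\le j\le s$ and $1/\chi_{j+1}<\tau<1/\chi_j$, and put $n=\lfloor\tau\log(1/\delta)\rfloor$. As $\delta\to0$, the variable $[\mu_n]_\delta$ coincides with a function of $(\Xi,Z^+,L_j)$ with probability tending to one, and $I_n(\delta)\to h-h_j$.
\end{proposition}

\begin{proof}
Let $w=Z_0^{n-1}$ and $p_n=\mu_0(w)$, so that $\mu_n=A_w\mu_0/p_n$. By Lemma~\ref{top}, $p_n=e^{n\lambda_1+o(n)}$ almost surely. Let $E$ be the orthogonal complement of $V^{(j+1)}$, and let $\nu\ne0$ be the orthogonal projection of $\mu_0$ on $E$. Since $\mu_0-\nu\in V^{(j+1)}$ and $\tau>1/\chi_{j+1}$, we have almost surely
\begin{equation}\label{close}
\|A_w\nu/p_n-\mu_n\|=o(\delta).
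\end{equation}

Let $\mu_n'$ be $A_w\nu$ divided by its total mass, or zero if this mass vanishes. It depends only on $w$ and on the line $\R\nu=L_j\cap E$, hence only on $(Z^+,L_j)$. By (\ref{close}), $\|\mu_n'-\mu_n\|=o(\delta)$ almost surely. Because the grid is shifted at random, the event $\mathscr E=\{[\mu_n]_\delta\ne[\mu_n']_\delta\}$ has probability tending to zero. This proves the first assertion. It also gives
\[
I\bigl([\mu_n]_\delta;Z_{-1}\bigm|\Xi,Z^+,L_j\bigr)\le H(\mathbf 1_{\mathscr E})+\P(\mathscr E)\log|\B|\longrightarrow0.
\]
Therefore $\limsup I_n(\delta)\le h-h_j$.

For the opposite inequality we estimate $L_j$ from $(\Xi,Z^+,[\mu_n]_\delta)$. Let $\zeta$ be the center of the grid cube containing $\mu_n$. Let $\hat\nu$ be the least squares solution in $E$ of the equation $A_w\hat\nu=\zeta$, of minimal norm if there are several. By (\ref{close}), the candidate $\nu/p_n$ has residual $O(\delta)$. Hence $\|A_w(\hat\nu-\nu/p_n)\|=O(\delta)$. The second limit in Oseledets' theorem and the inequality $\tau\chi_j<1$ now give
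\[
\|p_n\hat\nu-\nu\|\le\delta\,e^{n\chi_j+o(n)}\longrightarrow0.
\]
So the subspace $\hat L=\R\hat\nu+V^{(j+1)}$, which is a function of $(\Xi,Z^+,[\mu_n]_\delta)$, converges almost surely to $L_j$.

Given $\beta>0$, choose a finite partition $\mathscr P$ of the set of subspaces of $V$ whose boundaries are null for the law of $L_j$ and which satisfies $H(Z_{-1}\mid Z^+,\mathscr P(L_j))\le h_j+\beta$. Then $\mathscr P(\hat L)=\mathscr P(L_j)$ with probability tending to one. By Fano's inequality,
\[
\limsup_{\delta\to0}H\bigl(Z_{-1}\bigm|\Xi,Z^+,[\mu_n]_\delta\bigr)\le h_j+\beta.
\]
As $\beta$ is arbitrary, $\liminf I_n(\delta)\ge h-h_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Shifting the grid changes the entropy by $O(1)$, and $I(Z^-;Z^+)\le H(X_0)\le\log k$. Hence
\[
H(\lfloor\mu_0/\delta\rfloor)=H\bigl([\mu_0]_\delta\bigm|\Xi,Z^+\bigr)+O(1).
\]
Fix $T>1/\chi_2$ and let $N=\lfloor T\log(1/\delta)\rfloor$. Reveal $Z_{-1},\ldots,Z_{-N}$ one at a time. The chain rule and stationarity give
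\[
H\bigl([\mu_0]_\delta\bigm|\Xi,Z^+\bigr)=\sum_{n=0}^{N-1}I_n(\delta)+H\bigl([\mu_N]_\delta\bigm|\Xi,Z^+\bigr).
\]
The variable $[\mu_N]_\delta$ takes $O(\delta^{-k})$ values. By Proposition~\ref{information} with $j=1$, it coincides with a function of $(\Xi,Z^+)$ with probability tending to one. So the last term is $o(\log(1/\delta))$ by Fano's inequality. Since $0\le I_n(\delta)\le h$, Proposition~\ref{information} and dominated convergence in the variable $\tau\in(0,T)$ show that $d$ exists and that
\[
d=\sum_{j=2}^s(h-h_j)\Bigl(\frac1{\chi_j}-\frac1{\chi_{j+1}}\Bigr).
\]
Summation by parts gives (\ref{LY}).

By Theorem~\ref{equiv}, it remains to show that with $\delta=\sqrt\eps$,
\begin{equation}\label{rd}
\sQ_1(\eps)=H(\lfloor\mu_0/\delta\rfloor)+o(\ell).
\end{equation}
For Euclidean distortion this kind of statement is classical [Kawabata and Dembo (1994)]. Here we must allow for the behavior of $\rho$ near the boundary of $\Delta$.

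If $\Gamma$ is an $\eps$-quantizer, then $\E\|\mu_0-P_\Gamma\|\le2\delta$ by (\ref{hel}). The integer vector $\lfloor\mu_0/\delta\rfloor-\lfloor P_\Gamma/\delta\rfloor$ thus has bounded first moment, and hence bounded entropy. So $H(\lfloor\mu_0/\delta\rfloor)\le H(\Gamma)+O(1)$.

For the converse, fix $m\ge1$ and let $\Delta^m$ be the set of points of $\Delta$ whose nonzero coordinates are at least $1/m$. Suppose that $x,y\in\Delta^m$ have the same support $K$, and let $P_K=\sum_{i\in K}P_i$. Then
\[
\rho(x,y)^2\le m\int\Bigl(\frac{d(P_x-P_y)}{dP_K}\Bigr)^2dP_K\le C_m\|P_x-P_y\|^2,
\]
because all norms on the span of $(P_i)_{i\in K}$ are equivalent. Partition $\Delta^m$ according to the support of $x$ and the value of $\lfloor P_x/\delta\rfloor$. Each part can be cut into pieces of $\rho$-diameter at most $\delta$, the number of pieces being bounded independently of $\delta$. Partition $\Delta\setminus\Delta^m$ by means of (\ref{net}). Choosing one point in each piece gives an $\eps$-quantizer with entropy at most
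\[
H(\lfloor\mu_0/\delta\rfloor)+C_m'+\P(Y_0\notin\Delta^m)(k-1)\log(1/\delta).
\]
The sets $\Delta^m$ increase to $\Delta$, so the probability tends to zero as $m\to\infty$. This proves (\ref{rd}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{universal}]
By (\ref{net}), $\sQ_0(\eps)\le\frac{k-1}2\ell+O(1)$, so the first statement follows from Theorem~\ref{equiv}. The second follows from Theorem~\ref{dimension} and the inequality $\sR_0\ge\sR_1$.
\end{proof}

\section{Binary chains observed with rare errors}\label{binary}

Take $\A=\B=\{0,1\}$. Let $(X_t)$ have a transition matrix $p$ with positive entries and $\det p\ne0$. Each symbol is observed incorrectly with probability $\sigma\in(0,1/2)$, independently of everything else. Thus $(M_z)_{ij}=q(z|i)p(j|i)$, where $q(z|i)=1-\sigma$ if $z=i$ and $q(z|i)=\sigma$ otherwise. Both matrices have determinant $\sigma(1-\sigma)\det p$. Put
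\[
b=-\log\bigl|\sigma(1-\sigma)\det p\bigr|.
\]
The map $x\mapsto P_x$ is injective, so $\dim V=2$ and $\det A_z=\det M_z$. As in Collet and Leonardi (2014), the determinant gives $\lambda_1+\lambda_2=-b$, and hence
\begin{equation}\label{gap}
\lambda_1-\lambda_2=b-2h.
\end{equation}

Let $J\subset\Delta$ be the segment joining the two rows of $p$. It lies in the interior of $\Delta$, it contains $\pi$ and $Y_0$, and it is mapped into itself by $f_0$ and $f_1$. We write $\asymp$ for equality up to factors bounded above and below in terms of the model. Then $P_x(w)\asymp P(w)$ for $x\in J$, and therefore $P(uv)\asymp P(u)P(v)$. It follows that for each real $t$ there is a number $\Psi(t)$ such that
\begin{equation}\label{pressure}
\sum_{w\in\B^n}P(w)^t\asymp e^{n\Psi(t)},
\end{equation}
where the factors may also depend on $t$. Let $d_0$ be the box dimension of the support of the Blackwell measure.

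\begin{theorem}\label{example}
For all sufficiently small $\sigma$ we have $d=h/(b-2h)$. The equation $\Psi(-3u)=2ub$ has a unique solution $u\in(0,1)$. With $\alpha=u/(1-u)$, each of $\sF_0(\eps)$, $\sR_0(\eps)$ and $\sD_0(\eps)$ equals
\[
\alpha\log(1/\eps)+O(\log\log(1/\eps)).
\]
Moreover $d<2\alpha<d_0$.
\end{theorem}

\begin{proof}
Let $J_w=f_w(J)$. Parametrizing $\Delta$ by its first coordinate, the derivative of $f_w$ at $x$ is $\det M_w/P_x(w)^2$. So for $w\in\B^n$ and $x\in J$,
\begin{equation}\label{length}
|f_w'(x)|\asymp|J_w|\asymp e^{-nb}P(w)^{-2}.
\end{equation}
As $\sigma\to0$, the interval $J_z$ shrinks to the row of $p$ with index $z$, and $f_z'$ tends to zero uniformly on $J$. For small $\sigma$, the maps $f_0$ and $f_1$ are therefore injective contractions of $J$ with disjoint images. Then $Y_0$ determines $Z_{-1}$, so $h_2=0$. The value of $d$ follows from (\ref{LY}) and (\ref{gap}).

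To estimate $\sQ_0$ we follow the standard argument for self-conformal measures; see Graf and Luschgy (2000) and Lindsay and Mauldin (2002). On $J$ the distance $\rho$ is comparable to the Euclidean distance. The Blackwell measure of $J_w$ is $P(w)$. If neither of the words $w,w'$ is a suffix of the other, then (\ref{length}), applied to their longest common suffix, shows that
\begin{equation}\label{separation}
\operatorname{dist}(J_w,J_{w'})\ge\beta\max(|J_w|,|J_{w'}|)
\end{equation}
for a constant $\beta>0$.

Put $g(w)=P(w)|J_w|^2$. By (\ref{pressure}) and (\ref{length}), the exponential growth rate of $\sum_{w\in\B^n}g(w)^t$ is $\Psi(-3t)-2tb$. This function of $t$ is continuous and strictly decreasing. It equals $\log2$ at $t=0$ and is negative at $t=1$. So it has a unique zero $u\in(0,1)$, and $\sum_{w\in\B^n}g(w)^u\asymp1$.

For small $\tau>0$, extend each past to the left until the word read first satisfies $g(w)\le\tau$. Let $\mathscr W$ be the finite set of words obtained in this way. We have $g(vw)\asymp g(v)g(w)$ for all words, and in particular $g(w)\asymp\tau$ on $\mathscr W$. Grouping the words of a fixed large length according to their suffix in $\mathscr W$ gives $\sum_{w\in\mathscr W}g(w)^u\asymp1$. Hence $|\mathscr W|\asymp\tau^{-u}$.

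One point in each interval $J_w$, $w\in\mathscr W$, gives a quantizer with mean square error $O(\tau^{1-u})$. Conversely, consider any set of at most $|\mathscr W|/2$ points. By (\ref{separation}), at least half of the intervals $J_w$ are at distance at least $\beta|J_w|/3$ from this set. Since $\rho$ is bounded below by a multiple of the Euclidean distance on all of $\Delta$, the mean square error is at least a constant times $\tau^{1-u}$. Therefore $\sQ_0(\eps)=\alpha\log(1/\eps)+O(1)$, and Theorem~\ref{equiv} gives the stated costs. The same count with $|J_w|$ in place of $g(w)$ shows that $d_0$ is the zero of the decreasing function $t\mapsto\Psi(-2t)-tb$.

It remains to prove the strict inequalities. The function $\log P_{Y_0}(Z_0)$ is H\"older continuous on $\B^\Z$, and $\Psi(t)$ is the pressure of $t$ times this function. So $\Psi$ is strictly convex unless the function is cohomologous to a constant [Parry and Pollicott (1990), Chapter 4]. In that case we would have $P(w)\asymp2^{-n}$, and $(Z_t)$ would be a sequence of independent fair bits. This is impossible, because $\operatorname{Cov}(Z_0,Z_1)=(1-2\sigma)^2\operatorname{Cov}(X_0,X_1)\ne0$.

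Now $\Psi(1)=0$ and $-3u=u\cdot1+(1-u)(-4\alpha)$. Strict convexity gives $2ub<(1-u)\Psi(-4\alpha)$, that is, $\Psi(-4\alpha)>2\alpha b$. Hence $2\alpha<d_0$. Jensen's inequality gives $\Psi(t)\ge(1-t)h$, and by strict convexity equality holds only at $t=1$. Taking $t=-3u$ we get $2ub>(1+3u)h$, that is, $2\alpha(b-2h)>h$. Hence $2\alpha>d$.
\end{proof}

As $\sigma\to0$, we have $b\sim\log(1/\sigma)$, and $h$ tends to the entropy rate $h_p$ of the hidden chain. Also $\Psi(t)=\log2+O(|t|)$ uniformly in $\sigma$, because $P(w)\ge(\min_{i,j}p(j|i))^n$ for $w\in\B^n$. The coefficients of $\log(1/\eps)$ in the least entropy of the memory and in the logarithm of the least number of states therefore satisfy
\[
\frac d2\sim\frac{h_p}{2\log(1/\sigma)}\qquad\text{and}\qquad\alpha\sim\frac{\log2}{2\log(1/\sigma)}.
\]

\end{document}
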